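\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}\newcommand{\Aff}{\mathbb A}\newcommand{\OO}{\mathcal O}
\newcommand{\cK}{\mathcal K}\newcommand{\cC}{\mathcal C}\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathsf P}\newcommand{\sT}{\mathsf T}
\newcommand{\Mbar}{\overline M}\newcommand{\gp}{{\rm gp}}\newcommand{\red}{{\rm red}}
\newcommand{\logvar}[1]{{\rm LogSch}_{#1}}
\newcommand{\klvar}[1]{K_0({\rm LogSch}_{#1})}
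\newcommand{\kvar}[1]{K_0({\rm Var}_{#1})}
\newcommand{\lkah}[1]{\Omega^{\rm log}_{#1}}
\newcommand{\Ebar}{\overline E^{\rm log}_1}
\newcommand{\tbar}{\overline t_1}
\newcommand{\Bitt}{{\rm Bitt}}
\newcommand{\sym}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\FPic}{FPic}

\title{The log Grothendieck ring over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators and relations for the log Grothendieck ring over any noetherian log algebraic stack. The relation $P^2+P[\GG_m]=0$, known over a field, is the first case of a lift of Manin's three-term relation for modular symbols.

We show that the log $\chi_y$-genus is motivic for proper, integral, log smooth morphisms to any complex log point, and for all proper reduced complex log schemes with locally free log differentials.
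\end{abstract}

\maketitle

\section{Introduction}

This article
\begin{itemize}
\item Presents the log Grothendieck ring $\klvar S$ for every noetherian log algebraic stack $S$.
\item Finds modular symbols among its quotients.
\item Extends the motivic formula for the log $\chi_y$-genus to singular log schemes and to degenerations.
\end{itemize}

\subsubsection*{Overview}

Gross, Herr, Holmes, Spelier and Vogel introduced the log Grothendieck ring over a field $k$. They proved \cite[Theorem 2.1]{GHHSV}
\begin{equation}\label{eq:field}
\klvar k=\kvar k[P]/(P^2+P[\GG_m]),
\end{equation}
where $P$ is the class of the standard log point. Let $\rho:\klvar\CC\to\kvar\CC$ send $P$ to $-[\GG_m]$. Let $e$ be the Hodge--Deligne polynomial, normalised to be $\sum h^{p,q}u^pv^q$ on smooth proper varieties, and put $\tbar=(e\circ\rho)|_{v=-1}$. They also proved \cite[Theorem 1.3]{GHHSV}
\begin{equation}\label{eq:genus}
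\tbar(X)=\sum_p\chi(\wedge^p\lkah X)u^p
\end{equation}
when the scheme underlying $X$ is smooth and projective, and $X$ is log smooth or constant free.

Log schemes typically arise from degenerations, where the base has a log structure and the fibers are singular. Already a nodal curve over the standard log point lies outside the scope of \eqref{eq:genus}. We extend both theorems to this setting.

The closest earlier work over a nontrivial base concerns valued fields. Hrushovski and Kazhdan \cite{HK06} split their Grothendieck rings into a residue field part and a polyhedral part, and our factorisation $X\to X^\flat$ in Section~\ref{sec:pres} is modelled on theirs. The polyhedral part is studied with rational coefficients in \cite{HK08}, and is computed for divisible subgroups of $\RR$ by Nicaise \cite{Nic}. The link between subdivisions of cones and Manin's relation comes from Kontsevich, Pestun and Tschinkel \cite{KPT}.

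\subsection{The log Grothendieck ring over a base}

Let $S$ be a noetherian log algebraic stack. Write $\logvar S$ for the category of log stacks $X\to S$ whose underlying morphism is separated, of finite type and representable by schemes. The group $\klvar S$ is generated by their isomorphism classes, with $[X]=[Z]+[X\setminus Z]$ for strict closed $Z\subseteq X$ and $[\widetilde X]=[X]$ for log blowups $\widetilde X\to X$. Fiber product over $S$ makes it a ring.

\begin{definition}
An object $Y\in\logvar S$ has \emph{relative rank zero} if $\Mbar_S^\gp\otimes\QQ\to\Mbar_Y^\gp\otimes\QQ$ is surjective at every geometric point of $Y$.

Put $\Lambda_Y=\Gamma(Y,\Mbar_Y^\gp)$ and $A_Y=\Lambda_Y\otimes\QQ$. For $m\in\Lambda_Y$, let $\OO(m)$ be the line bundle whose frames are the lifts of $-m$ to $M_Y^\gp$. The group of \emph{fractional line bundles} is
\[
\FPic Y=(\Pic Y\oplus A_Y)/\{(\OO(m),-m):m\in\Lambda_Y\}.
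\]
\end{definition}

If $S$ has trivial log structure, the objects of relative rank zero are the ordinary $S$-varieties, and for these $\FPic=\Pic$.

Take $a=L+\lambda\in\FPic Y$. A section $\zeta$ of the $M^\gp$-torsor induced by $L$ has an image $\bar\zeta$ in $\Mbar^\gp$, and it identifies $L$ with $\OO(\bar\zeta)$. The sections with $\bar\zeta+\lambda\ge0$ form a log stack affine over $Y$, locally pulled back from a map of affine toric schemes. Let $T_a$ be the open locus $\bar\zeta+\lambda=0$ and let $P_a$ be its reduced complement. Both depend only on $a$ up to isomorphism, because the torsor of $\OO(m)$ has a canonical section with image $m$. The map $T_a\to Y$ has relative rank zero. For $a=0$ we get $Y\times\GG_m$ and $Y_\red\times P$.

\begin{theorem}[Theorem~\ref{thm:pres}]\label{in:pres}
The group $\klvar S$ is generated by the symbols
\[
\sym{Y;a_1,\dots,a_r}=[P_{a_1}\times_Y\dots\times_YP_{a_r}],\qquad r\ge0,
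\]
where $Y$ has relative rank zero and $a_i\in\FPic Y$, taken up to isomorphism and reordering. The following is a complete set of relations, where $\mathbf c$ is any list of further entries.
\begin{enumerate}
\item[(R1)] The symbols satisfy the scissor and log blowup relations in $Y$, the $a_i$ being pulled back.
\item[(R2)] The sum $\sym{Y;a,\mathbf c}+\sym{T_a;\mathbf c}+\sym{Y;-a,\mathbf c}$ is unchanged by $a\mapsto a+\lambda$ for $\lambda\in A_Y$.
\item[(R3)] $\sym{Y;a,b,\mathbf c}=\sym{Y;a,b-a,\mathbf c}+\sym{Y;a-b,b,\mathbf c}+\sym{T_{a-b};a,\mathbf c}$.
\end{enumerate}
\end{theorem}

There is no hypothesis on characteristics, on monodromy, or on the log morphisms $X\to S$. Over a field, (R2) is empty and (R3) reads $P^2=2P^2+[\GG_m]P$, which gives \eqref{eq:field}. Taking $S=BG$ computes the equivariant log Grothendieck ring. Corollary~\ref{cor:logpoint} spells out the case of the standard log point $k^\dagger$.

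The new generators cannot be eliminated. Write $\cM_n(G)$ and $\cM_n^-(G)$ for the groups of modular symbols of \cite{KPT}.

\begin{corollary}[Corollary~\ref{cor:modular}]
For a finite abelian group $G$, the group $\klvar{BG_\CC}$ surjects onto $\bigoplus_n\cM_n(G)$. The group $\klvar{\CC^\dagger}$ surjects onto $\bigoplus_n\bigoplus_{N\ge2}\cM_n^-(\ZZ/N)$, and it is not a finitely generated algebra over the classes of relative rank zero.
\end{corollary}

For $X$ proper over a log point $S$, put $\Ebar(X/S)=\sum_p\chi(\wedge^p\lkah{X/S})u^p$.

\begin{theorem}[Theorems~\ref{thm:abs}, \ref{thm:rel}]\label{in:genus}
Let $S=(\Spec\CC,Q)$ be any log point. There is a ring homomorphism $\overline t_{1,S}:\klvar S\to\ZZ[u]$, equal to $\tbar$ for $Q=0$, such that $\overline t_{1,S}(X)=\Ebar(X/S)$ for every proper $X$ that is either
\begin{enumerate}
\item log smooth and integral over $S$, or
\item reduced and saturated over $S$, with $\lkah{X/S}$ locally free.
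\end{enumerate}
In particular, \eqref{eq:genus} holds for every proper reduced $X$ with $\lkah X$ locally free.
\end{theorem}

The theorem does not extend to all proper $X$. Example~\ref{ex:sharp} shows that it fails, for every choice of ring homomorphism, without integrality, reducedness or local freeness.

For proper reduced $X$ with $\lkah X$ locally free, we also show that each log Hodge number is unchanged on passing to the reduction of any log blowup (Corollary~\ref{cor:inv}). The blowup need not be sufficiently fine. Finally, Proposition~\ref{prop:bitt} answers the question in \cite{GHHSV} about a Bittner presentation in the negative.

\subsection{Conventions}

Log structures and fiber products are fine and saturated unless we say otherwise. Integral and saturated morphisms are as in \cite{Ogus}. Log blowups are taken along coherent, nowhere empty ideals. A \emph{stratification} is a finite partition into reduced, strict, locally closed substacks. The scissor relations give $[X]=[X_\red]$.

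A \emph{cone} is a relatively open rational polyhedral cone. It is \emph{pointed} if its closure contains no line. We often identify a set with its indicator function.

We use toric weak factorisation \cite{Wlo}, \cite[\S6]{AMR}: two smooth fans with the same support are connected by smooth star subdivisions and their inverses.

\section{The relative log Grothendieck ring and its presentation}\label{sec:pres}

Let $\cK(S)$ be the abelian group on the symbols of Theorem~\ref{in:pres}, modulo (R1)--(R3). It is a ring under $\sym{Y;\mathbf a}\sym{Y';\mathbf a'}=\sym{Y\times_SY';\mathbf a,\mathbf a'}$. If $f:Y\to S$ has relative rank zero, base change and composition give maps $f^*:\cK(S)\to\cK(Y)$ and $f_*:\cK(Y)\to\cK(S)$, with $f_*f^*x=\sym Yx$.

\begin{theorem}\label{thm:pres}
The rule $\sym{Y;a_1,\dots,a_r}\mapsto[P_{a_1}\times_Y\dots\times_YP_{a_r}]$ defines a ring isomorphism
\[\Psi:\cK(S)\longrightarrow\klvar S.\]
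\end{theorem}

We begin by cutting log stacks into pieces described by cones. This will show that the relations hold.

\begin{definition}
A log stack $Y$ is \emph{hollow} if it is connected and reduced and $\Mbar_Y$ is a constant sheaf. We then write $Q_Y\subseteq\Lambda_Y$ for its value and $\beta_Y\subseteq\Hom(\Lambda_Y,\RR)$ for the interior of the dual cone. A log stack is \emph{split} if it has a stratification by hollow ones.
\end{definition}

\begin{lemma}\label{lem:split}
Every $X\in\logvar S$ has a stratification whose strata admit split log blowups.
\end{lemma}

\begin{proof}
Stratifying by rank, we may assume $\Mbar_X$ is locally constant with stalk $Q$. Let $q_1,\dots,q_s$ be the irreducible elements of $Q$. The ideal $\prod_{i<j}(q_i,q_j)$ is invariant under ${\rm Aut}(Q)$, so it defines a log blowup $\widetilde X$. On $\widetilde X$ the $q_i$ are locally totally ordered. The $j$-th smallest is therefore a global section of $\Mbar_{\widetilde X}$, and these sections generate $\Mbar^\gp_{\widetilde X}$. On a connected rank stratum of $\widetilde X$, this sheaf is a locally constant quotient of a constant sheaf. Hence it is constant, and so is $\Mbar_{\widetilde X}$.
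\end{proof}

Fix a hollow $Y$, a lattice $\Xi$ and a homomorphism $E:\Xi\to\Pic Y$. Put $V=\Hom(\Xi,\RR)$, and let $\cC$ be the group of functions on $\beta_Y\times V$ generated by cones. Regard $E$ as a torsor under $\Hom(\Xi,\GG_m)$, and let $E_{\log}$ be the induced $\Hom(\Xi,M^\gp)$-torsor.

A section of $E_{\log}$ over a log scheme $W\to Y$ gives a map $\Lambda_Y\oplus\Xi\to\Mbar^\gp_{W,w}$ at each geometric point $w$. We say it has \emph{type} $\sigma$ if, for every $w$, the dual map sends the interior of the dual cone of $\Mbar_{W,w}$ into $\sigma$.

\begin{lemma}\label{lem:Z}
Let $\sigma\subseteq\beta_Y\times V$ be a pointed cone.
\begin{enumerate}
\item On reduced log schemes, the sections of type $\sigma$ are represented by a hollow $Z(\sigma)\in\logvar Y$ with $\beta_{Z(\sigma)}=\sigma$. Its underlying stack is a torsor over that of $Y$, under a torus of dimension ${\rm codim}\,\sigma$.
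\item Every log blowup of $Z(\sigma)$ is stratified by the $Z(\sigma_i)$, for some partition $\sigma=\bigsqcup\sigma_i$ into cones.
\item The rule $\sigma\mapsto[Z(\sigma)]$ extends to a homomorphism $\cC\to\klvar Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_\sigma=\sigma^\vee\cap(\Lambda_Y\oplus\Xi)$. It generates $\Lambda_Y\oplus\Xi$, as $\sigma$ is pointed. Locally on $Y$ we have $M_Y=\OO_Y^*\oplus Q_Y$ and $E$ is trivial. The sections of type $\overline\sigma$ are then represented by $Y\times_{\Spec\ZZ[Q_Y]}\Spec\ZZ[Q_\sigma]$. These affine $Y$-schemes glue by their universal property. A section over a reduced scheme has type $\sigma$ exactly when it factors through the closed orbit $\Spec\ZZ[Q_\sigma^*]$. This proves (1).

A coherent ideal on a hollow stack is constant, so its blowup is locally pulled back from a subdivision of $\overline\sigma$. This proves (2).

Write $m\in\Lambda_Y\oplus\Xi$ as $q-q'$ with $q,q'\in Q_\sigma$. The blowup along $(q,q')$ partitions $\sigma$ by the sign of $m$. So $[Z(\sigma)]$ is additive under cutting by a hyperplane. Any finite set of cones is refined by one hyperplane arrangement with pointed cones, and (3) follows.
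\end{proof}

By (2), a log blowup of a split log stack is split.

A \emph{box} is a cone of the form
\begin{equation}\label{eq:box}
\{(b,x):\ b\in\tau,\quad z_i(x)+\lambda_i(b)>0\ (i\le r),\quad z_i(x)+\lambda_i(b)=0\ (i>r)\},
\end{equation}
where $\tau\subseteq\beta_Y$ is a cone, $z_1,\dots,z_n$ is a basis of $\Xi$, and $\lambda_i\in A_Y$. Write $Y_\tau$ for $Z(\tau)$ in the case $\Xi=0$, and put $a_i=E(z_i)+\lambda_i$. Comparing functors of points, the stack $Z$ of the box \eqref{eq:box} is the reduction of the fiber product over $Y$ of $Y_\tau$, the $P_{a_i}$ for $i\le r$, and the $T_{a_i}$ for $i>r$.

\begin{example}\label{ex:relations}
We check that $\Psi$ is well defined. Relation (R1) is clear, so by Lemma~\ref{lem:split} we may assume $Y$ is hollow.

For $\Xi=\ZZ$, cut $\beta_Y\times\RR$ by the sign of $z+\lambda$. By Lemma~\ref{lem:Z}(3), the class $[P_a]+[T_a]+[P_{-a}]$ is the value on the constant function $1$, whatever $\lambda$ is. This gives (R2).

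For $\Xi=\ZZ^2$, put $x=z_1+\lambda_1$ and $y=z_2+\lambda_2$. The partition
\[
\{x>0,\,y>0\}=\{x>0,\,y-x>0\}\sqcup\{x-y>0,\,y>0\}\sqcup\{x>0,\,x-y=0\}
\]
gives (R3).
\end{example}

The main step is to lift the homomorphism of Lemma~\ref{lem:Z}(3) to $\cK(Y)$. In this ring put $\sP_a=\sym{Y;a}$, $\sT_a=\sym{T_a}$ and $e_\tau=\sym{Y_\tau}$. We have $T_{-a}\cong T_a$, and $a$ pulls back to zero on $T_a$. Hence
\begin{equation}\label{eq:T}
\sT_{-a}=\sT_a,\qquad \sT_a\sT_{b+a}=\sT_a\sT_b,\qquad \sT_a\sP_{b+a}=\sT_a\sP_b.
\end{equation}
The elements $e_\tau$ satisfy $e_\tau e_{\tau'}=e_{\tau\cap\tau'}$. They are additive in $\tau$, by (R1) and the proof of Lemma~\ref{lem:Z}(3). If $\lambda\in A_Y$ vanishes on $\tau$, it pulls back to zero on $Y_\tau$, so
\begin{equation}\label{eq:e}
e_\tau\sP_{a+\lambda}=e_\tau\sP_a,\qquad e_\tau\sT_{a+\lambda}=e_\tau\sT_a.
\end{equation}

We first treat cones with a fixed apex. The argument follows \cite[\S4]{KPT}, but keeps track of cones of every dimension. Let $\cC_0$ be the group of functions on $V$ generated by cones.

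\begin{lemma}\label{lem:nu}
For each homomorphism $\alpha:\Xi\to\FPic Y$ there is a homomorphism $\nu_\alpha:\cC_0\to\cK(Y)$ such that, for every basis $(z_i)$ of $\Xi$,
\[
\nu_\alpha\{z_i>0\ (i\le r),\ z_i=0\ (i>r)\}=\prod_{i\le r}\sP_{\alpha(z_i)}\prod_{i>r}\sT_{\alpha(z_i)}.
\]
If $g\in\cC_0$ is invariant under translation by a rational subspace $U\subseteq V$, and $v:\Xi\to A_Y$ vanishes on $U^\perp$, then $\nu_{\alpha+v}(g)=\nu_\alpha(g)$.
\end{lemma}

\begin{proof}
For a smooth cone $c$ written as above, $z_{r+1},\dots,z_n$ is a basis of $c^\perp$, and $z_1,\dots,z_r$ are determined modulo $c^\perp$ up to order. By \eqref{eq:T}, the product depends only on $c$.

We claim it is additive under smooth star subdivisions. Such a subdivision partitions $c$ according to the set $I$ of indices at which $\min(z_1,\dots,z_k)$ is attained, for some $k\le r$ after reordering. With $a_j=\alpha(z_j)$, it suffices to show
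\begin{equation}\label{eq:star}
\sP_{a_1}\cdots\sP_{a_k}=\sum_{\varnothing\ne I\subseteq\{1,\dots,k\}}\theta_I,\qquad
\theta_I=\sP_{a_i}\prod_{j\in I\setminus i}\sT_{a_j-a_i}\prod_{j\notin I}\sP_{a_j-a_i},\quad i=\min I.
\end{equation}
This is trivial for $k=1$. Multiply the identity for $k-1$ by $\sP_{a_k}$, and in each term use (R3):
\[
\sP_{a_i}\sP_{a_k}=\sP_{a_i}\sP_{a_k-a_i}+\sP_{a_i}\sT_{a_k-a_i}+\sP_{a_i-a_k}\sP_{a_k}.
\]
The first two summands give $\theta_I$ and $\theta_{I\cup\{k\}}$. By the identity for $a_1-a_k,\dots,a_{k-1}-a_k$, the third summands add up to $\sP_{a_k}\prod_{j<k}\sP_{a_j-a_k}=\theta_{\{k\}}$. This proves \eqref{eq:star}.

By weak factorisation, the sum of the values on the cones of a smooth fan depends only on its support. Each complete smooth fan $\Sigma$ defines $\nu_\alpha$ on the functions constant on its cones. A smooth refinement gives the same value on the closure of each cone of $\Sigma$, and these closures span all such functions. Any two complete fans have a common smooth refinement, so $\nu_\alpha$ is well defined on $\cC_0$.

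For the last claim choose $\Xi=U^\perp\oplus\Xi'$ and a basis $(z'_i)$ of $\Xi'$. Let $\bar g$ be the function induced on $V/U$. Computing with a product fan gives
\[
\nu_\alpha(g)=\nu_{\alpha|U^\perp}(\bar g)\prod_i\bigl(\sP_{\alpha(z'_i)}+\sT_{\alpha(z'_i)}+\sP_{-\alpha(z'_i)}\bigr).
\]
By (R2), adding $v$ to $\alpha$ does not change this.
\end{proof}

\begin{proposition}\label{prop:mu}
The boxes generate $\cC$. There is a unique homomorphism $\mu=\mu_Y:\cC\to\cK(Y)$ sending the box \eqref{eq:box} to
\[
e_\tau\prod_{i\le r}\sP_{E(z_i)+\lambda_i}\prod_{i>r}\sT_{E(z_i)+\lambda_i}.
\]
\end{proposition}

\begin{proof}
\emph{Generation.} We use the relations between Heaviside functions of \cite{VG}. The group $\cC$ is generated by products $1_\tau H_1\cdots H_m$, where $H_i$ is the indicator of $z_i+\lambda_i>0$ or of $z_i+\lambda_i\ge0$, with $0\ne z_i\in\Xi_\QQ$. Replacing $H_i$ by $1-H_i$ only changes the sign of the product, modulo shorter products.

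If the $z_i$ are dependent, we may thus assume after rescaling that $\sum_{i\in I}z_i=0$ for some nonempty $I$. Cut $\tau$ so that $s=\sum_{i\in I}\lambda_i$ has constant sign. If $s<0$, or if $s=0$ and some inequality indexed by $I$ is strict, then $1_\tau\prod_IH_i=0$. Otherwise $1_\tau\prod_I(1-H_i)=0$. In both cases our product is a combination of shorter ones.

So we may assume the $z_i$ are independent. Choose $v:\Xi\to A_Y$ with $v(z_i)=\lambda_i$, and view it as a linear map $\beta_Y\to V$. The product has the form $1_\tau(b)g(x+v(b))$ with $g\in\cC_0$. Writing $g$ as a sum of smooth cones expresses it as a sum of boxes.

\emph{Existence.} We want to send $1_\tau(b)g(x+v(b))$ to $e_\tau\nu_{E+v}(g)$. Suppose
\[
\sum_j1_{\tau_j}(b)\,g_j(x+v_j(b))=0.
\]
We must show $\sum_je_{\tau_j}\nu_{E+v_j}(g_j)=0$. After partitioning $\beta_Y$ we may assume that all $\tau_j$ equal one cone $\tau$.

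As $A_Y$ is countable, there is a point $b\in\tau$ such that every $\lambda\in A_Y$ with $\lambda(b)=0$ vanishes on $\tau$. Let $\Gamma=\{\lambda(b):\lambda\in A_Y\}$, a $\QQ$-subspace of $\RR$. For $p\in\Hom(\Xi,\Gamma)\subseteq V$, choose $v$ with $v(b)=-p$ and set $\nu^p=e_\tau\nu_{E+v}$. This is independent of $v$ by \eqref{eq:e}. Lemma~\ref{lem:nu} gives
\begin{equation}\label{eq:slide}
\nu^p(g)=\nu^{p'}(g)\quad\text{if $g$ is invariant under a rational subspace containing $p-p'$.}
\end{equation}
With $p_j=-v_j(b)$, we know that $\sum_jg_j(x-p_j)=0$ on $V$, and we want $\sum_j\nu^{p_j}(g_j)=0$.

Choose a finite set $\mathcal H\subseteq\Xi$ spanning $\Xi_\QQ$ such that each $g_j$ is constant on the cones of the fan $\Sigma$ cut out by $\mathcal H$. Let $\Pi$ be the decomposition of $V$ into relatively open faces by the hyperplanes $z=z(p_j)$, for all $z\in\mathcal H$ and all $j$. The closure of each face $F$ has a vertex $p_F$, and $p_F\in\Hom(\Xi,\Gamma)$.

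If $f:V\to\ZZ$ is constant on faces, let $f_F\in\cC_0$ be its germ along $F$, so $f_F(x)=\lim_{\epsilon\to0^+}f(q+\epsilon x)$ for $q\in F$. Imitating the Brianchon--Gram formula, put
\[
\nu(f)=\sum_{F\in\Pi\text{ bounded}}(-1)^{\dim F}\nu^{p_F}(f_F).
\]
This is additive in $f$. So it suffices to prove $\nu(f)=\nu^{p_j}(g_j)$ for $f(x)=g_j(x-p_j)$.

Each face $F$ lies in $p_j+c$ for a unique $c\in\Sigma$. Then $f_F$ is the germ $(g_j)_c$, which is invariant under the span of $c$. This span contains $p_F-p_j$, so \eqref{eq:slide} gives
\[
\nu(f)=\sum_{c\in\Sigma}\varepsilon(c)\,\nu^{p_j}((g_j)_c),\qquad
\varepsilon(c)=\sum_{F\subseteq p_j+c\text{ bounded}}(-1)^{\dim F}.
\]
An unbounded polyhedron without lines deformation retracts onto its boundary. Hence $p_j+\overline c$ deformation retracts onto the union of the bounded faces of $\Pi$ that it contains. That union has Euler characteristic $1$, so $\sum_{c'\subseteq\overline c}\varepsilon(c')=1$ for every $c$. By induction, $\varepsilon(\{0\})=1$ and $\varepsilon(c)=0$ otherwise. Since $(g_j)_{\{0\}}=g_j$, we are done.
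\end{proof}

Both sides of each of the following identities are additive and agree on boxes.
\begin{enumerate}
\item[(a)] $\Psi\mu(\sigma)=[Z(\sigma)]$ for pointed $\sigma$, and $\mu(1_\tau f)=e_\tau\mu(f)$ for $f\in\cC$.
\item[(b)] $g^*\mu_Y(f)=\mu_{Y'}(g^*f)$ for a map $g:Y'\to Y$ of relative rank zero between hollow stacks.
\item[(c)] For $h:\Xi\to\Lambda_Y$, the element $\mu(\sigma)$ is unchanged if we replace $E$ by $E+\OO(h)$ and $\sigma$ by its image under $(b,x)\mapsto(b,x+h(b))$.
\item[(d)] Adding a basis vector $z$ to $\Xi$ and imposing $z+\lambda=0$ multiplies $\mu(\sigma)$ by $\sT_{E(z)+\lambda}$.
\end{enumerate}

We can now construct the inverse of $\Psi$. Let $X\in\logvar S$ be hollow. The image of $\Mbar_S^\gp$ in the constant sheaf $\Lambda_X$ is locally generated by finitely many sections, so it is constant. Let $\Lambda^\flat\subseteq\Lambda_X$ be its saturation. Let $f:X^\flat\to S$ be the stack underlying $X$, with log structure the preimage of $Q_X\cap\Lambda^\flat$ in $M_X$. It is hollow, of relative rank zero, and $\Lambda_{X^\flat}=\Lambda^\flat$.

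Choose a splitting $\Lambda_X=\Lambda^\flat\oplus\Xi$ and put $E(z)=\OO(z)$. Then $\beta_X$ is an open cone in $\beta_{X^\flat}\times V$. The canonical section of $E_{\log}$ gives a map $X\to Z(\beta_X)$. It is an isomorphism on underlying stacks and on $\Mbar$, hence an isomorphism. Define
\[
\Phi(X)=f_*\mu_{X^\flat}(\beta_X)\in\cK(S).
\]
By (c), this does not depend on the splitting. By (b) and (R1), it is additive for stratifications of $X$ by hollow stacks. So $\Phi$ extends to an additive function on split objects.

\begin{proposition}\label{prop:Phi}
Let $f:Y\to S$ be hollow of relative rank zero. For all $\Xi$, $E$ and pointed $\sigma\subseteq\beta_Y\times V$, we have $\Phi(Z(\sigma))=f_*\mu_Y(\sigma)$.
\end{proposition}

\begin{proof}
Suppose first that $\sigma$ is open in $\beta_Y\times V$ and surjects onto $\beta_Y$. Then $X=Z(\sigma)$ has the same underlying stack as $Y$, with $\Lambda_X=\Lambda_Y\oplus\Xi$ and $Q_X\cap\Lambda_Y=Q_Y$. Thus $X^\flat=Y$. The universal section identifies $E(z)$ with $\OO(z)$, and the claim is the definition of $\Phi$.

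In general let $\tau$ be the image of $\sigma$ in $\beta_Y$. Choose a basis $(z_i)$ of $\Xi$ and $\lambda_i\in A_Y$ such that, over the span of $\tau$, the span of $\sigma$ is cut out by $z_i+\lambda_i=0$ for $i>r$. Let $\sigma'$ be the projection of $\sigma$ to $\tau\times\RR^r$. It is open there and surjects onto $\tau$.

Let $g:Y'\to Y$ be the stack $Z$ of the box $\{b\in\tau,\ z_i+\lambda_i=0\ (i>r)\}\subseteq\beta_Y\times\RR^{n-r}$. It is hollow of relative rank zero, and $\beta_{Y'}$ maps bijectively onto $\tau$. Comparing functors, $Z(\sigma)$ is the stack $Z(\sigma')$ formed over $Y'$. By (a), (d) and (b),
\[
\mu_Y(\sigma)=e_\tau\prod_{i>r}\sT_{E(z_i)+\lambda_i}\cdot\mu_Y(\sigma')=\sym{Y'}\mu_Y(\sigma')=g_*\mu_{Y'}(\sigma').
\]
Now apply the first case to $Y'$ and $\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
A log blowup $\widetilde X$ of a hollow $X=Z(\beta_X)$ is stratified by stacks $Z(\sigma_i)$ with $\beta_X=\bigsqcup\sigma_i$. Proposition~\ref{prop:Phi} and the additivity of $\mu$ give $\Phi(\widetilde X)=\Phi(X)$. The same follows for every split $X$.

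For general $X$, choose strata $X_i$ with split log blowups $\widetilde X_i$ by Lemma~\ref{lem:split}, and put $\Phi(X)=\sum\Phi(\widetilde X_i)$. Two choices give the same answer: refine the stratifications, and then take fiber products of the log blowups. The scissor relations hold by restricting such a choice. If $X'\to X$ is a log blowup, then $X'\times_X\widetilde X_i$ is a split log blowup both of $\widetilde X_i$ and of $X'\times_XX_i$, so $\Phi(X')=\Phi(X)$. Thus $\Phi$ is defined on $\klvar S$.

By Lemma~\ref{lem:split}, hollow objects generate $\klvar S$. For these, $\Psi\Phi(X)=[Z(\beta_X)]=[X]$ by (a). Likewise, symbols with $Y$ hollow generate $\cK(S)$. Such a symbol is $f_*\mu_Y(\sigma)$ for a box $\sigma$, and $\Phi\Psi$ fixes it by Proposition~\ref{prop:Phi}. So $\Psi$ is bijective. It is multiplicative by construction.
\end{proof}

\begin{example}
Let $S$ be a noetherian scheme with trivial log structure. Line bundles become trivial after stratifying, so $\klvar S=\kvar S[P]/(P^2+P[\GG_m])$.
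\end{example}

Now let $S=k^\dagger$, with log parameter $t$. A connected reduced $Y$ of relative rank zero has $\Mbar_Y=\frac1N\NN\cdot\bar t$ for some $N\ge1$, which we call its \emph{level}. Its log structure is equivalent to the $\mu_N$-torsor $\widehat Y\to Y$ of $N$-th roots of $t$, and it has no nontrivial log blowups. So these objects have Grothendieck ring $R=\bigoplus_{N\ge1}R_N$, where $R_N$ is the Grothendieck group of $k$-varieties with a $\mu_N$-torsor. The level of a product is the least common multiple of the levels.

We have $\FPic k^\dagger=\QQ/\ZZ$. The log scheme $T_a$ is a copy of $\GG_m$ whose level is the order of $a$.

\begin{corollary}\label{cor:logpoint}
The ring $\klvar{k^\dagger}$ is the quotient of $R[P_a:a\in\QQ/\ZZ]$ by the relations
\begin{gather*}
yP_{a+1/N}=yP_a\quad(y\in R_N),\qquad\quad P_a+[T_a]+P_{-a}=2P_0+[\GG_m],\\
P_aP_b=P_aP_{b-a}+P_{a-b}P_b+[T_{a-b}]P_a.
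\end{gather*}
\end{corollary}

\begin{proof}
For connected $Y$ of level $N$ we have $\FPic Y/\Pic Y=\QQ/\frac1N\ZZ$. After stratifying $Y$, each $a\in\FPic Y$ equals the pullback of any lift $\tilde a\in\QQ/\ZZ$ of its class. So $\sym{Y;a_1,\dots,a_r}\mapsto[Y]P_{\tilde a_1}\cdots P_{\tilde a_r}$ is well defined by the first relation, and respects (R2) and (R3) by the other two. It is inverse to the evident map to $\cK(k^\dagger)$.
\end{proof}

For an abelian group $B$, define
\[
\cM_B=\ZZ[x_a:a\in B]/(x_ax_b-x_ax_{b-a}-x_{a-b}x_b),\qquad \cM_B^-=\cM_B/(x_a+x_{-a}).
\]
The relations preserve the degree of a monomial and the subgroup generated by its indices. Both rings therefore decompose according to these data. By \cite[\S\S4--5]{KPT}, the summands of degree $n$ for a nontrivial finite subgroup $G^\vee\subseteq B$ are $\cM_n(G)$ and $\cM_n^-(G)$.

\begin{corollary}\label{cor:modular}
For $G$ finite abelian, there are surjective ring homomorphisms
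\[
\klvar{BG_\CC}\to\cM_{G^\vee},\qquad\klvar{\CC^\dagger}\to\cM^-_{\QQ/\ZZ}.
\]
The $R$-algebra $\klvar{\CC^\dagger}$ is not finitely generated.
\end{corollary}

\begin{proof}
A symbol over $BG$ is a $G$-variety $Y$ with equivariant line bundles $L_i$. Send it to $\sum_F\chi_c(F)\prod_ix_{L_i|F}$, where $F$ runs over the components of $Y^G$ and $L_i|F$ is the character on the fibers. The last term of (R3) goes to zero, because the fixed locus of $T_{a-b}$ over $F$ is empty or a $\GG_m$-bundle. So the relations are respected.

Over $\CC^\dagger$, map $R\to\ZZ$ by $\chi_c$ on $R_1$ and by zero on the other $R_N$. This kills every $[T_a]$, and extends by $P_a\mapsto x_a$. The degree one part of $\cM^-_{\QQ/\ZZ}$ has infinite rank, so this ring is not finitely generated.
\end{proof}

\begin{example}
For a prime $p\ge5$, the group $\cM_2(\ZZ/p)$ has rank $(p^2+23)/24$ \cite{KPT}. Log schemes of rank at most one map to zero in it. So they do not span the $\ZZ/p$-equivariant log Grothendieck group, although they span \eqref{eq:field}.
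\end{example}

\section{The relative log Hodge map}\label{sec:hodge}

From now on the ground field is $\CC$, and we abbreviate $\Ebar(X)=\Ebar(X/\CC)$. We start with the limits of Theorem~\ref{in:genus}.

\begin{example}\label{ex:sharp}
(i) The strict closed subscheme $x^2=0$ of the toric line has class $P$ and free log differentials. Its $\Ebar$ is $2+2u$, while $\Ebar(P)=1+u$. So reducedness is needed.

(ii) Give $\PP^1$ the log structure generated by $x^2$ at the origin. Then $\wedge^2\lkah{}$ is a skyscraper of length one, so $u^2$ occurs in $\Ebar$. The log smooth pair $(\PP^1,0)$ has the same class and no such term. So local freeness is needed, even on a smooth projective scheme.

(iii) Let $Q\subseteq\NN^2$ be generated by $x^2,xy,y^2$, let $S=(\Spec\CC,Q)$, and let $X=S\times_{\Spec\CC[Q]}\Aff^2$. Then $X$ is log \'etale over $S$ and has length $3$, so $\Ebar(X/S)=3$. But $X\times_SX\cong X\sqcup X$, so any ring homomorphism to $\ZZ[u]$ sends $[X]$ to $0$ or $2$. So integrality is needed.
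\end{example}

\subsection{Locally free log differentials}

Call $X\in\logvar\CC$ \emph{admissible} if it is reduced and $\lkah X$ is locally free. A reduced closed union of orbits in a toric variety is admissible, because its ideal is stable under log derivations. The next lemma is the converse, so admissible means reduced and ideally log smooth in the sense of \cite{Ogus}. The description of stable ideals in its proof also appears in \cite{ATW}.

\begin{lemma}\label{lem:local}
Let $X$ be admissible, $x$ a closed point, and $Q\to M_X$ a chart inducing $Q\cong\Mbar_{X,x}$. Near $x$, the chart extends to a strict \'etale map $X\to Z\times\Aff^d$, where $Z\subseteq\Spec\CC[Q]$ is a reduced closed union of orbits and $\Aff^d$ has trivial log structure.
\end{lemma}

\begin{proof}
Put $Q^+=Q\setminus0$, and let $y_1,\dots,y_d$ lift a basis of $\mathfrak m_x/(\mathfrak m_x^2+Q^+\OO_{X,x})$. Then $\widehat\OO_{X,x}=B/I$, where $B=\CC[[Q]][[y]]$ and $I\subseteq(Q^+)+(y)^2$. Let $\mathfrak m$ be the maximal ideal of $B$, and let $\Omega=(B\otimes Q^\gp)\oplus\bigoplus B\,dy_i$.

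The completed stalk of $\lkah X$ is $\Omega/(I\Omega+B\,dI)$, and $dI\subseteq\mathfrak m\Omega$. The surjection from $\Omega/I\Omega$ onto this free module is an isomorphism modulo $\mathfrak m$, hence an isomorphism. So $dI\subseteq I\Omega$, that is, $I$ is stable under all log derivations.

The monomials in $Q$ and $y$ are eigenvectors of the Euler derivations, with distinct systems of eigenvalues. So a monomial occurring in an element of $I$ lies in $I+\mathfrak m^j$ for all $j$, and hence in $I$. Stability under $\partial/\partial y_i$ then shows that $I$ is generated by elements of $Q$. These define $Z$, which is reduced because $B/I$ is. The map to $Z\times\Aff^d$ is defined near $x$ and is an isomorphism on completed local rings.
\end{proof}

\begin{corollary}\label{cor:inv}
Let $X$ be admissible and $\widetilde X\to X$ a log blowup. Then $\widetilde X_\red$ is admissible, and for all $p,q$,
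\[
H^q(X,\wedge^p\lkah X)\cong H^q(\widetilde X_\red,\wedge^p\lkah{\widetilde X_\red}).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:local}, the map $\pi:\widetilde X_\red\to X$ is \'etale locally a smooth base change of a map $Z'\to Z$ as in Theorem~\ref{thm:app}. Hence $\lkah{\widetilde X_\red}=\pi^*\lkah X$ and $R\pi_*\OO=\OO_X$. Apply the projection formula.
\end{proof}

\begin{theorem}\label{thm:abs}
If $X$ is proper and admissible, then $\tbar(X)=\Ebar(X)$.
\end{theorem}

\begin{proof}
After log blowups, $X$ has charts Zariski locally and the stalks of $\Mbar_X$ are free (\cite[Theorem 5.4]{Niz} and the proof of \cite[Proposition 2.6]{GHHSV}). By Corollary~\ref{cor:inv} we may assume this from the start. By Lemma~\ref{lem:local}, $X$ is then Zariski locally \'etale over a union of coordinate subspaces.

Let $W^\circ$ be a connected component of the locus of rank $r$, with closure $W$ and generic point $\eta$. In the local model, $W$ is a component of the preimage of a coordinate subspace. So $W$ is smooth and $D=W\setminus W^\circ$ is a strict normal crossings divisor. Taking residues at $\eta$ gives a sequence
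\[
0\to\Omega_W(\log D)\to\lkah X|_W\to\OO_W\otimes\Mbar^\gp_{X,\eta}\cong\OO_W^r\to0,
\]
which is exact by the local model.

Filter $X$ by reduced closed subschemes, adding one $W^\circ$ at a time. Unions of coordinate subspaces have reduced intersections, so the successive ideals are the sheaves $\OO_W(-D)$. Therefore
\[
\Ebar(X)=\sum_W(1+u)^{r(W)}\sum_p\chi\bigl(\Omega^p_W(\log D)(-D)\bigr)u^p.
\]
Let $D_i$ be the components of $D$. The standard exact sequence
\[
0\to\Omega_W^p(\log D)(-D)\to\Omega_W^p\to\bigoplus_i\Omega^p_{D_i}\to\bigoplus_{i<j}\Omega^p_{D_i\cap D_j}\to\cdots
\]
and inclusion--exclusion show that the inner sum is $e(W^\circ)(u,-1)$. On the other hand $[X]=\sum_W[W^\circ]P^{r(W)}$, with $W^\circ$ regarded as a variety, and $\tbar(P)=1+u$.
\end{proof}

\subsection{The log $\chi_y$-genus over a log point}

For $X$ over $\CC^\dagger$, let $X^{(N)}$ be its base change along the map $\CC^\dagger\to\CC^\dagger$ given by $t\mapsto t^N$. If $Y$ has relative rank zero and level dividing $N$, then $Y^{(N)}_\red=\widehat Y\times\CC^\dagger$. So $Y\mapsto[\widehat Y]$ is a ring homomorphism $R\to\kvar\CC$, and it sends every $[T_a]$ to $[\GG_m]$.

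\begin{definition}
By Corollary~\ref{cor:logpoint}, this homomorphism extends to
\[
\rho^\dagger:\klvar{\CC^\dagger}\to\kvar\CC,\qquad P_a\mapsto-[\GG_m].
\]
For a log point $S=(\Spec\CC,Q)$, fix a $\CC$-morphism $s:\CC^\dagger\to S$ and write $X_s=X\times_S\CC^\dagger$. Put
\[
\overline t_{1,S}(X)=e(\rho^\dagger(X_s))(u,-1).
\]
\end{definition}

The map $\rho^\dagger$ is a log version of the motivic nearby fiber \cite{DL}; it needs no smoothing of $X$. For $Q=0$ we recover $\tbar$. Regarding $X^{(N)}$ as a log scheme over $\CC$, we have
\begin{equation}\label{eq:nearby}
\rho(X^{(N)})=-[\GG_m]\,\rho^\dagger(X)\qquad\text{for all sufficiently divisible }N.
\end{equation}
Indeed, both sides are additive on $\klvar{\CC^\dagger}$, and a generator $[Y]P_{a_1}\cdots P_{a_r}$ becomes $[\widehat Y]P^{r+1}$ once $N$ is divisible by the level of $Y$ and the orders of the $a_i$.

Base change can alter the underlying scheme, because it involves saturation. It does not alter Euler characteristics.

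\begin{lemma}\label{lem:sat}
Let $X$ be proper, log smooth and integral over $S$. Then $\Ebar(X_s/\CC^\dagger)=\Ebar(X/S)$ for every $s$.
\end{lemma}

\begin{proof}
Let $X'$ be the base change along $s$ in the category of fine log schemes. By integrality it has the same underlying scheme as $X$ \cite[\S4]{Kato}, and its saturation $\pi:X_s\to X'$ is finite. Log differentials commute with base change. So it suffices to show $[\pi_*\OO_{X_s}]=[\OO_X]$ in the Grothendieck group of coherent sheaves.

By Kato's criterion \cite[Theorem 3.5]{Kato}, $X$ is \'etale locally strict and smooth over $S\times_{\Spec\CC[Q]}\Spec\CC[Q_1]$, with $Q_1$ fine and saturated. Then $X'$ is locally smooth over the divisor $t=0$ in $\Spec\CC[Q']$, where $Q'$ is the fine pushout $Q_1\oplus_Q\NN t$. The monoid $(Q'+\ZZ t)/\ZZ t=(Q_1+Q^\gp)/Q^\gp$ is saturated, and hence so is $Q'+\ZZ t$. As $(Q')^{\rm sat}$ is a finitely generated $Q'$-set, we get $jt+(Q')^{\rm sat}\subseteq Q'$ for large $j$.

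Write $M=M_{X'}$ and define
\[
\mathcal F_j=\OO_X\otimes_{\ZZ[M]}\ZZ[M\cup t^jM^{\rm sat}],\qquad j\ge0.
\]
Locally $\mathcal F_j$ is the flat pullback of $B_j/tB_j$, where $B_j=\CC[Q']+t^j\CC[(Q')^{\rm sat}]$. Thus $\mathcal F_0=\pi_*\OO_{X_s}$, and $\mathcal F_j=\OO_X$ for large $j$.

We have $tB_j\subseteq B_{j+1}\subseteq B_j$, and $t$ acts injectively on $B_j$. The natural map $\mathcal F_{j+1}\to\mathcal F_j$ locally has cokernel $B_j/B_{j+1}$ and kernel $tB_j/tB_{j+1}$. So the globally defined map $t:\mathcal F_j\to\mathcal F_{j+1}$ identifies this cokernel with this kernel. Hence $[\mathcal F_j]=[\mathcal F_{j+1}]$ for all $j$.
\end{proof}

\begin{theorem}\label{thm:rel}
In both cases of Theorem~\ref{in:genus}, $\overline t_{1,S}(X)=\Ebar(X/S)$.
\end{theorem}

\begin{proof}
Put $W=X_s^{(N)}$ for sufficiently divisible $N$. We claim that $W$ is reduced, $\lkah{W/\CC^\dagger}$ is locally free, and $\Ebar(W/\CC^\dagger)=\Ebar(X/S)$.

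In case (2) this holds because base change preserves the underlying scheme. In case (1), Lemma~\ref{lem:sat} leaves only reducedness to check. Locally $X_s$ is smooth over the divisor $t=0$ of a normal toric variety. Then $W$ is smooth over the divisor $t^{1/N}=0$ in the normalisation after adjoining $t^{1/N}$. A Cartier divisor on a normal variety has no embedded points, and a multiplicity $m$ becomes $m/\gcd(m,N)=1$. This proves the claim.

The form $d\log t$ has nonzero residue at every point of $W$, so it vanishes in no fiber of $\lkah W$. The quotient of $\lkah W$ by this form is $\lkah{W/\CC^\dagger}$. Hence $\lkah W$ has locally constant fiber dimension, and is locally free because $W$ is reduced. It is an extension of $\lkah{W/\CC^\dagger}$ by $\OO_W$. Theorem~\ref{thm:abs} and \eqref{eq:nearby} give
\[
(1+u)\Ebar(X/S)=\Ebar(W)=\tbar(W)=(1+u)\,\overline t_{1,S}(X).\qedhere
\]
\end{proof}

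\subsection{Bittner relations}

The last remark of \cite[\S3]{GHHSV} considers a different presentation. The group $\Bitt$ is generated by log schemes with smooth projective underlying scheme. Its relations are $[\varnothing]=0$, the log blowup relations, and $[B]-[E]=[X]-[Z]$ for a strict blowup $B\to X$ with smooth center $Z$ and exceptional divisor $E$. The subgroup $\Bitt'$ is generated by constant log schemes. That remark asks whether $\Bitt'=\Bitt$, and sketches an identification of $\Bitt'$ with $\klvar\CC$. We answer the question and correct the identification.

\begin{proposition}\label{prop:bitt}
We have $\Bitt'\ne\Bitt$, and the natural map $\Bitt'\to\klvar\CC$ is not injective.
\end{proposition}

\begin{proof}
Let $b(X)\in\ZZ[z]$ be the Poincar\'e polynomial of the Kato--Nakayama space $X^{KN}$. Log blowups induce isomorphisms on the cohomology of these spaces \cite{KN}. For a strict blowup $\pi$ with center of codimension $c\ge1$, we have $R\pi_*\QQ=\QQ\oplus\bigoplus_{0<i<c}\QQ_Z[-2i]$ and $R(\pi|_E)_*\QQ=\bigoplus_{0\le i<c}\QQ_Z[-2i]$. Proper base change to $X^{KN}$ gives $b(B)-b(E)=b(X)-b(Z)$. So $b$ is defined on $\Bitt$.

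The element $[P\times P]+[P\times\PP^1]-2[P]\in\Bitt'$, with trivial log structure on $\PP^1$, vanishes in $\klvar\CC$. But $b$ sends it to $z(1+z)^2$.

By \eqref{eq:field}, there is a ring homomorphism $\bar b:\klvar\CC\to\ZZ[z]/(1+z)^2$ given by $e(z,z)$ on varieties and $P\mapsto1+z$. A constant log scheme of rank $r$ on a smooth projective $W$ has $b=e(W)(z,z)(1+z)^r$. This agrees with $\bar b$ for $r\le1$. For $r\ge2$ both vanish modulo $(1+z)^2$, since its class is a sum of terms $[W][\GG_m]^{r-j}P^j$. So $b\equiv\bar b$ on $\Bitt'$.

The Kato--Nakayama space of the pair $(\PP^1,0)$ is a disc, so $b=1$, whereas $\bar b=z^2+z+1\not\equiv1$. This pair does not lie in $\Bitt'$.
\end{proof}

\appendix

\section{Cohomology of reduced preimages under toric blowups}

Let $Q$ be a sharp fine saturated monoid and $k$ a field. Let $\pi:B\to\Spec k[Q]$ be given by a subdivision $\Sigma$ of $C=\Hom(Q,\RR_{\ge0})$. For the origin of an affine space, the following theorem is among the known results recalled in \cite[Appendix A]{GHHSV}. The general case follows by the usual weight computation.

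\begin{theorem}\label{thm:app}
Let $Z\subseteq\Spec k[Q]$ be a reduced closed union of orbits, and let $Z'=\pi^{-1}(Z)_\red$. Then $R\pi_*\OO_{Z'}=\OO_Z$.
\end{theorem}

\begin{proof}
Let $U\subseteq C$ be the union of the relatively open faces whose orbits lie in $Z$. It is convex and open in $C$. Let $\Sigma_U$ be the poset of cones of $\Sigma$ contained in $U$, and write $V(\sigma)$ for the orbit closures. Consider the complex
\[
0\to\OO_{Z'}\to\bigoplus_{\sigma_0}\OO_{V(\sigma_0)}\to\bigoplus_{\sigma_0<\sigma_1}\OO_{V(\sigma_1)}\to\cdots,
\]
indexed by chains in $\Sigma_U$. On the affine chart of $\delta\in\Sigma$, in weight $m\in\delta^\vee$, the terms after $\OO_{Z'}$ form the cochain complex of the poset $\{\sigma\in\Sigma_U:\sigma\subseteq\overline\delta\cap m^\perp\}$. This poset is empty if $\chi^m$ vanishes on $Z'$, and has a largest element otherwise. So the complex is exact.

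The fan of $V(\sigma)$ is supported on the image of $C$ modulo the span of $\sigma$, which is convex. By Demazure vanishing \cite[Theorem 9.2.3]{CLS}, $\OO_{V(\sigma)}$ has no higher cohomology. Its global sections have weights $Q\cap\sigma^\perp$.

So $R\Gamma(Z',\OO_{Z'})$ vanishes in weights outside $Q$. In weight $m\in Q$, it computes the cohomology of the poset of cones contained in $U\cap m^\perp$. The open stars of these cones in $C\cap m^\perp$ are contractible and lie in $U$, so the poset is homotopy equivalent to $U\cap m^\perp$. This set is convex, and it is nonempty exactly when $\chi^m$ is nonzero on $Z$.
\end{proof}

\begin{thebibliography}{GHHSV}

\bibitem[AMR]{AMR} D.~Abramovich, K.~Matsuki, S.~Rashid, \emph{A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. 51 (1999).

\bibitem[ATW]{ATW} D.~Abramovich, M.~Temkin, J.~W{\l}odarczyk, \emph{Principalization of ideals on toroidal orbifolds}, J. Eur. Math. Soc. 22 (2020).

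\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[DL]{DL} J.~Denef, F.~Loeser, \emph{Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics I, Birkh\"auser, 2001.

\bibitem[GHHSV]{GHHSV} A.~Gross, L.~Herr, D.~Holmes, P.~Spelier, J.~Vogel, \emph{The log Grothendieck ring of varieties}, arXiv:2412.07715.

\bibitem[HK06]{HK06} E.~Hrushovski, D.~Kazhdan, \emph{Integration in valued fields}, Algebraic geometry and number theory, Birkh\"auser, 2006.

\bibitem[HK08]{HK08} E.~Hrushovski, D.~Kazhdan, \emph{The value ring of geometric motivic integration, and the Iwahori Hecke algebra of $SL_2$}, Geom. Funct. Anal. 17 (2008).

\bibitem[KN]{KN} T.~Kajiwara, C.~Nakayama, \emph{Higher direct images of local systems in log Betti cohomology}, J. Math. Sci. Univ. Tokyo 15 (2008).

\bibitem[Kat]{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

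\bibitem[KPT]{KPT} M.~Kontsevich, V.~Pestun, Y.~Tschinkel, \emph{Equivariant birational geometry and modular symbols}, J. Eur. Math. Soc. 25 (2023).

\bibitem[Nic]{Nic} J.~Nicaise, \emph{Grothendieck rings of polytopes and non-archimedean semi-algebraic sets}, arXiv:2402.11699.

\bibitem[Niz]{Niz} W.~Nizio{\l}, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).

\bibitem[Ogu]{Ogus} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Univ. Press, 2018.

\bibitem[VG]{VG} A.~Varchenko, I.~Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. 21 (1987).

\bibitem[W{\l}o]{Wlo} J.~W{\l}odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. 349 (1997).

\end{thebibliography}

\end{document}
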